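\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\sa}{s\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sig}{{\boldsymbol{\Sigma}}^1_1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Borel special alpha-limit sets from a moving average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15; 37E99}
\keywords{special alpha-limit set, triangular map, analytic set, right-continuous function}

\begin{document}

\begin{abstract}
Jackson, Mance, and Roth proved that a continuous surjection of the square can have a special $\alpha$-limit set which is analytic and not Borel. We give a short proof that needs no symbolic dynamics. It realizes every nonempty analytic subset of an open interval, together with one extra point, as a special $\alpha$-limit set of a monotone triangular map.
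\end{abstract}

\maketitle

Let $f$ be a continuous self-map of a compact metric space $X$. A \emph{backward orbit} of $x\in X$ is a sequence $(x_n)_{n\geq0}$ with $x_0=x$ and $f(x_{n+1})=x_n$ for every $n$. The \emph{special $\alpha$-limit set} $\sa(x)$ collects the subsequential limits of all the backward orbits of $x$. A point can have uncountably many backward orbits, so the definition gives no reason for $\sa(x)$ to be a Borel set. The purpose of this note is to give a simple proof that it need not be one.

Hero~\cite{Hero} introduced these sets in order to describe the attracting center of an interval map. Kolyada, Misiurewicz, and Snoha~\cite{KMS} found that they can fail to be closed, and raised the question of their descriptive complexity. On the interval, Hant\'akov\'a and Roth~\cite{HR} showed that they are always both $F_\sigma$ and $G_\delta$; see~\cite{JO} for recent work on the induced dynamics of subintervals. Jackson, Mance, and Roth~\cite{JMR} settled the general question: $\sa(x)$ is always analytic, and it can be $\Sig$-complete for a surjective map of the square $I^2=[0,1]^2$.

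The proof in~\cite{JMR}, which is the only earlier one we know, has two stages. It codes ill-founded trees and their branches into a subshift on five symbols. It then embeds that subshift as a totally invariant set of a skew product over a horseshoe with nine laps. We keep their idea of a totally invariant set in a skew product, but need neither stage. Our base map is $x\mapsto\max(x-1,1)$ on $[1,\infty]$, our fiber maps are homeomorphisms, and the invariant set is the graph of one continuous function. The backward orbits of the chosen point can be listed in one line, and all of them converge.

The construction combines three older ideas. Each is proved below in the form we use.
\begin{enumerate}[wide, labelwidth=!, labelindent=0pt]
\item Every nonempty analytic set of reals is the range of a function which is \emph{continuous from one side}. This goes back to Sierpi\'nski~\cite{Sier}.
\item Such a function, if bounded, is the pointwise limit of its \emph{moving averages} (Steklov means). What helps us here is that the averages over windows of lengths $1/n$ and $1/(n+1)$ are automatically uniformly close.
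\item A sequence whose steps tend to zero can be traced by an orbit of a \emph{triangular map} whose fiber maps tend to the identity. Kolyada and Snoha~\cite{KS} used a more general form of this device to realize $\omega$-limit sets in a fiber; see also~\cite{Guirao}. In a similar spirit, Mai, Shi, Yan, and Zeng~\cite{MSYZ} prescribe limit sets for homeomorphisms of the square. We apply the device to a whole arc of backward orbits at once, and collapse that arc to a point.
\end{enumerate}

Section~\ref{sec:analytic} fixes the terminology and recalls the general upper bound. Section~\ref{sec:curve} constructs the function whose graph will be invariant, and Section~\ref{sec:square} constructs the map.

\section{Backward orbits give analytic sets}\label{sec:analytic}

Write $\N=\{0,1,2,\ldots\}$. A subset $A$ of a Polish space $Y$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$. These are the same as the continuous images of Borel subsets of Polish spaces, and they are closed under countable unions~\cite[\S14.A]{Kechris}. An analytic set $A\subset Y$ is \emph{$\Sig$-complete} if every analytic subset of every zero-dimensional Polish space $Z$ is the preimage of $A$ under a continuous map $Z\to Y$. Such a set is not Borel, so it is also complete in the sense of~\cite{JMR}. We use the textbook fact that the Cantor space, and therefore the interval $(0,1)$, contains a $\Sig$-complete set~\cite[\S27.A]{Kechris}.

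The following upper bound and its proof come from~\cite{JMR}. We include it to show that the example is as complicated as possible. It is not used later.

\begin{theorem}[\cite{JMR}]\label{th:analytic}
If $f$ is a continuous self-map of a compact metric space $(X,d)$ and $x\in X$, then $\sa(x)$ is analytic.
\end{theorem}

\begin{proof}
The backward orbits of $x$ form a closed set $B\subset X^\N$, and $\sa(x)$ is the projection to $X$ of the $G_\delta$ set
\[
\bigcap_{m\geq1}\bigcup_{n\geq m}\big\{((x_i)_{i},y)\in B\times X : d(x_n,y)<1/m\big\}.\qedhere
\]
\end{proof}

\section{An analytic set of limits along a curve}\label{sec:curve}

Fix a nonempty analytic set $A\subset(0,1)$.

\begin{lemma}\label{lem:phi}
The set $A$ is the range of a right-continuous function $\phi:\R\to(0,1)$ of period~$1$.
\end{lemma}

\begin{proof}
Binary expansion identifies $[0,1)$ with the set of $0$--$1$ sequences that contain infinitely many zeros. Write the expansion of $t\in[0,1)$ as
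\[
t=0.\underbrace{1\cdots1}_{k_0}0\underbrace{1\cdots1}_{k_1}0\underbrace{1\cdots1}_{k_2}0\cdots,\qquad k_i\in\N.
\]
Then $k(t)=(k_0,k_1,\ldots)$ defines a bijection $k:[0,1)\to\N^\N$. The first $m$ digits are constant on each interval $[j2^{-m},(j+1)2^{-m})$, so they do not change when $t$ moves slightly to the right. Since $k_0,\ldots,k_i$ are read off from finitely many digits of $t$, the map $k$ is right-continuous. Choose a continuous surjection $h:\N^\N\to A$, and let $\phi$ be the periodic extension of $h\circ k$.
\end{proof}

The function $\phi$ is bounded, and it is measurable because it is the pointwise limit of the step functions $t\mapsto\phi(\lceil nt\rceil/n)$. So we can form its mean over $[x,x+1/x]$:
\begin{equation}\label{psi}
\psi(x)=x\int_x^{x+1/x}\phi(t)\,dt,\qquad x\geq1.
\end{equation}
The function $\psi$ is continuous, since an indefinite integral of $\phi$ is continuous. Also $0<\psi<1$, since $0<\phi<1$.

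\begin{lemma}\label{lem:psi}
For every $x\geq1$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\psi(x+n)\to\phi(x)$ as the integer $n$ tends to infinity,
\item $|\psi(x)-\psi(x+1)|\leq 1/(x+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity, $\psi(x+n)$ is the mean of $\phi$ over the interval $W_n=[x,x+\frac1{x+n}]$. These intervals shrink to $x$ from the right, so (i) follows from right-continuity. The subinterval $W_1$ takes up the fraction $\frac{x}{x+1}$ of $W_0$. Therefore
\[
\psi(x)=\frac{x}{x+1}\,\psi(x+1)+\frac{c}{x+1},
\]
where $c\in(0,1)$ is the mean of $\phi$ over $W_0\setminus W_1$. Thus $\psi(x)-\psi(x+1)=\frac{c-\psi(x+1)}{x+1}$, which gives~(ii).
\end{proof}

\section{A prescribed $\sa$-limit set in the square}\label{sec:square}

We can now prove the main theorem of Jackson, Mance, and Roth.

\begin{theorem}[\cite{JMR}]\label{th:main}
For some continuous surjection $F:I^2\to I^2$ and some $p\in I^2$, the set $\sa(p)$ is $\Sig$-complete. In particular, it is analytic and not Borel.
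\end{theorem}

It is a special case of the following realization result.

\begin{proposition}\label{prop:realize}
For every nonempty analytic set $A\subset(0,1)$ there are a continuous surjection $F:I^2\to I^2$ and a point $p\in\{1\}\times I$ such that
\[
\sa(p)=\{p\}\cup(\{0\}\times A).
\]
\end{proposition}

\begin{proof}
We apply the homeomorphism $x\mapsto1/x$ to the first coordinate and work on $[1,\infty]\times I$, where the set to be realized is $\{p\}\cup(\{\infty\}\times A)$. Let $\phi$ and $\psi$ be the functions associated with $A$ in Section~\ref{sec:curve}. Put
\[
F(x,y)=(f(x),g_x(y)),\qquad f(x)=\max(x-1,1),\qquad p=(1,\psi(1)).
\]
Here $f(\infty)=\infty$ and $g_\infty$ is the identity. For finite $x$, let $g_x$ be the increasing homeomorphism of $I$ which sends $a=\psi(x)$ to $b=\psi(f(x))$ and is affine on $[0,a]$ and on $[a,1]$. Explicitly,
\begin{equation}\label{g}
g_x(y)=y+(b-a)\min\Big(\frac ya,\frac{1-y}{1-a}\Big).
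\end{equation}

The map $F$ is onto because $f$ and all the $g_x$ are onto. Formula~\eqref{g} shows that $F$ is continuous on $[1,\infty)\times I$. The minimum in~\eqref{g} lies in $[0,1]$, so for $2\leq x<\infty$ and $y\in I$, Lemma~\ref{lem:psi}(ii) gives
\[
|g_x(y)-y|\leq|\psi(x-1)-\psi(x)|\leq 1/x.
\]
Hence $F$ is also continuous at each point of $\{\infty\}\times I$.

It remains to list the backward orbits of $p$. For finite $x$ we have $g_x(y)=\psi(f(x))$ if and only if $y=\psi(x)$, and the side $\{\infty\}\times I$ is mapped to itself. So a point lies on the graph of $\psi$ if and only if its image does. The backward orbits of $p$ are therefore exactly the sequences $(x_n,\psi(x_n))$, where $(x_n)$ is a backward orbit of $1$ under $f$. Now $f^{-1}(1)=[1,2]$, and $f^{-1}(x)=\{x+1\}$ for $1<x<\infty$. Thus the backward orbits of $1$ are
\[
1,1,1,\ldots\qquad\text{and}\qquad 1,\ldots,1,\ t,\ t+1,\ t+2,\ldots\quad\text{with } t\in(1,2].
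\]
The first gives the constant sequence $p$. By Lemma~\ref{lem:psi}(i), the second gives a sequence converging to $(\infty,\phi(t))$. As $t$ runs through the full period $(1,2]$, the value $\phi(t)$ runs through exactly the set $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{prop:realize} to a $\Sig$-complete set $A\subset(0,1)$. The set $\sa(p)=\{p\}\cup(\{0\}\times A)$ is analytic, and its preimage under the continuous map $y\mapsto(0,y)$ is $A$. So it is $\Sig$-complete as well.
\end{proof}

\begin{remark}
The example in~\cite{JMR} is triangular and piecewise monotone. Ours is triangular and monotone: its base map is nondecreasing and its fiber maps are increasing homeomorphisms. Its forward dynamics are trivial, since both vertical sides consist of fixed points and every orbit lies in one of them after finitely many steps. Unlike the map in~\cite{JMR}, it is not finite-to-one. Our argument also bypasses, and so does not reprove, the results on subshifts in that paper.
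\end{remark}

\begin{remark}
For $2\leq\xi<\omega_1$, we may take $A$ in Proposition~\ref{prop:realize} to be ${\boldsymbol{\Sigma}}^0_\xi$-complete or ${\boldsymbol{\Pi}}^0_\xi$-complete. The proof of Theorem~\ref{th:main} then shows that $\sa(p)$ is complete for the same class. The occurrence of special $\alpha$-limit sets at all Borel levels was announced without proof in~\cite{JMR}.
\end{remark}

\end{document}
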